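\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\Deep}{\mathsf{Deep}}
\newcommand{\Pair}{\mathsf{Pair}}
\renewcommand{\le}{\leqslant}
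\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Single-orbit properties over general fields\\ can be maximally hard to test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An affine-invariant property defined by the orbit of one local constraint is known to be testable with a constant number of queries when the property is linear, and when the field is fixed. We show that if both assumptions are dropped, it can be necessary to read a constant fraction of the input.
\begin{enumerate}
\item[(i)] For every $n\ge 2$ and every finite field $\K$, there is a property of functions $f:\K^n\to[R]$, defined by the affine orbit of a single constraint on $t$ points, for which every $\eps$-tester makes $\Omega(|\K|^n)$ queries. Here $t$, $R$, $\eps$ and the implied constant depend only on $n$. The bound holds for adaptive testers with two-sided error.
\item[(ii)] Consequently, the induced arithmetic removal lemma for translation-invariant patterns is not uniform over any infinite family of finite fields. The testing theorem stated by Bhattacharyya and Bhowmick for constraints of bounded weight over growing fields does not hold.
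\item[(iii)] More generally, a single affine-invariant constraint can simulate every constraint system on $\K^n$ whose neighborhoods are given by a bounded number of affine bijections.
\end{enumerate}
\end{abstract}

\section{Introduction}

The classical algebraic property testers all have the same form. One fixes a small configuration of points in $\K^n$, moves it by a random affine map, and checks that the values of the input function on the image satisfy a fixed relation. The linearity test \cite{BLR93} and the Reed--Muller test \cite{AKKLR05} are of this kind. Kaufman and Sudan \cite{KS08} proposed that symmetry is the reason such tests work, and began the program of deciding which affine-invariant properties are testable. See \cite{Sud10} for a survey.

The program has produced two general theorems. The first concerns linear properties: if a linear code is characterized by the affine orbit of a single local constraint, then the test above works, with a guarantee that does not depend on the field \cite{KS08}. The second concerns arbitrary properties over a fixed field: every local characterization gives a test. This was proved for prime fields by Bhattacharyya, Fischer, Hatami, Hatami and Lovett \cite{BFHHL13} using higher-order Fourier analysis, and extended to linear-invariant properties by Tidor and Zhao \cite{TZ22}. Fixed fields of non-prime order are treated in \cite{BB15,BBG16}.

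One would like a common generalization, covering non-linear properties over large fields. In this work we show that there is none. Over every finite field there is a single constraint of bounded size whose property is, up to a constant factor, as hard to test as a property can be.

\subsection{Results}

Throughout, $\K$ is a finite field of order $p^r$ with $p$ prime, $V=\K^n$ and $N=|V|$. We write $[R]=\{1,\dots,R\}$, and $\dist$ denotes normalized Hamming distance.

\subsubsection{Testing affine-invariant properties}

A function $f$ is \emph{$\eps$-far} from a property $\cP$ if $\dist(f,g)>\eps$ for all $g\in\cP$.

\begin{define}[Tester]
An \emph{$\eps$-tester} for $\cP$ is a randomized algorithm with oracle access to $f$ that accepts with probability at least $2/3$ if $f\in\cP$, and with probability at most $1/3$ if $f$ is $\eps$-far from $\cP$. It may be adaptive, and may depend arbitrarily on $\K$, $n$ and $\cP$.
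\end{define}

We need only constraints in three variables.

\begin{define}[Constraint]\label{def:constraint}
A \emph{constraint} over $\K$ of \emph{size} $t$ with alphabet $\Sigma$ consists of pairs $(\alpha_i,\beta_i)\in\K^2$ for $i\in[t]$ and a set $\mathcal S\subseteq\Sigma^t$. A function $f:V\to\Sigma$ is a \emph{solution} if
\[
\bigl(f(x+\alpha_i d+\beta_i w)\bigr)_{i\in[t]}\in\mathcal S\qquad\text{for all }x,d,w\in V.
\]
The \emph{complexity} of the constraint is $\max(t,|\Sigma|)$.
\end{define}

The set of solutions is closed under composition with affine maps. For $n\ge2$, the tuples of points in the definition are exactly the images of the one tuple $(\alpha_ie_1+\beta_ie_2)_{i\in[t]}$ under affine maps $V\to V$. So the solutions form a \emph{single-orbit} property in the sense of \cite{KS08}, except that $\mathcal S$ need not be a subspace.

\begin{question}\label{q}
Is every single-orbit property testable with a number of queries that depends only on $\eps$ and the complexity of the constraint?
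\end{question}

We review what is known. The answer is yes for linear properties \cite{KS08}, and single orbits account for almost all known testable affine-invariant codes \cite{BGMSS11}. The answer is also yes for the monotone properties of sets that forbid a linear pattern, whose study began in \cite{BCSX09}. Indeed, the removal lemma of Kr\'al', Serra and Vena \cite{KSV12} and Shapira \cite{Sha10} is uniform in the field and the coefficients. For general properties in bounded characteristic, a positive answer is contained in the main testing theorem stated in \cite{BB15}; its proof is omitted there.

On the negative side, Grigorescu, Kaufman and Sudan \cite{GKS08} showed that an affine-invariant code may satisfy a local constraint without being testable. Ben-Sasson, Maatouk, Shpilka and Sudan \cite{BMSS11} showed that it may even be characterized by local constraints without being testable. By \cite{KS08}, neither example is single-orbit. Moreover, an affine-invariant linear code $\{\F_{2^r}\to\F_2\}$ with a local constraint has dimension polynomial in $r$ \cite{BS11}, so examples of this kind never need more than polylogarithmically many queries. Goldreich and Kaufman \cite{GK11} showed that invariant local conditions do not imply testability for some other symmetry groups.

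Our main result answers Question~\ref{q}.

\begin{thm}[Main theorem]\label{thm:main}
For every $n\ge2$ there are $t,R\in\mathbb N$ and $\eps,c>0$ with the following property. For every finite field $\K$ there is a constraint over $\K$, of size at most $t$ and with alphabet $[R]$, such that every $\eps$-tester for its set of solutions $f:\K^n\to[R]$ makes at least $c|\K|^n$ queries.
\end{thm}

The bound is optimal up to the value of $c$, since $|\K|^n$ queries suffice for any property. There is no hypothesis on the field, so the theorem applies both to prime fields and to extensions of $\F_2$. We record three consequences.

\begin{cor}\label{cor:all}
Fix $n\ge2$ and let $t,R,\eps,c$ be as in Theorem~\ref{thm:main}. The constraint given by the theorem has the following properties.
\begin{enumerate}
\item \textup{(Failure of uniform induced removal.)} Some $f:\K^n\to[R]$ is $\eps$-far from every solution, but violates the constraint on only an $O_n(|\K|^{-n})$ fraction of the triples $(x,d,w)$.
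\item \textup{(Higher dimensions.)} For every $n'\ge n$, an $\eps$-tester for its solutions on $\K^{n'}$ makes at least $c|\K|^n$ queries.
\item \textup{(One dimension.)} If $\mathbb L$ is the extension of $\K$ of degree $n$, its solutions form an affine-invariant, $t$-locally characterized property of functions $\mathbb L\to[R]$ for which every $\eps$-tester makes at least $c|\mathbb L|$ queries.
\end{enumerate}
\end{cor}

Part 3 with $n=2$ gives a lower bound of $\Omega(2^r)$ on the domain $\F_{2^r}$ of \cite{GKS08,BMSS11}, for every even $r$, with absolute constants.

\paragraph{Constraints of bounded weight.}
In \cite{BB15}, the weight of an element of $\K$ is the sum of its coordinates, read in $\{0,\dots,p-1\}$, with respect to an $\F_p$-basis that one is free to choose. Theorem~1.6 there asserts that, in fixed characteristic, a property characterized by constraints of bounded size and weight is testable even as the field grows.

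A single constraint always has bounded weight. Choose a basis containing a maximal $\F_p$-independent subset of the coefficients $\alpha_i,\beta_i$. Then each coefficient has weight at most $2t(p-1)$. Thus Theorem~\ref{thm:main} contradicts that assertion, in every characteristic, and by Corollary~\ref{cor:all} in every dimension $n\ge2$. Our examples do not affect the results of \cite{BB15} on fixed fields.

\subsubsection{Pinning hyperplanes}

The main theorem rests on a rigidity phenomenon. An affine-invariant constraint can force all solutions near a given one to mark one particular hyperplane exactly, although the hyperplane has density only $1/|\K|$.

Suppose some symbols of the alphabet are declared to be marked. The \emph{marked set} of a function is the set of points where its value is a marked symbol.

\begin{define}[Pinning]\label{def:pin}
A set $S\subseteq V$ is \emph{$C$-pinned} if there are a constraint of complexity at most $C$, a choice of marked symbols, and a solution $h$, such that every solution $g$ with $\dist(g,h)\le1/C$ has marked set exactly $S$. We call $h$ the \emph{reference solution}.
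\end{define}

\begin{thm}\label{thm:pin}
There is an absolute constant $C$ such that, for every finite field $\K$ and every $n\ge2$, every affine hyperplane in $\K^n$ is $C$-pinned.
\end{thm}

\subsubsection{Simulating systems of bounded degree}

Let $\Phi_1,\dots,\Phi_D$ be affine bijections of $V$ and let $\mathcal S\subseteq\Sigma^D$. The property
\begin{equation}\label{eq:system}
\cQ=\bigl\{z:V\to\Sigma \;:\; (z(\Phi_1x),\dots,z(\Phi_Dx))\in\mathcal S\ \text{ for all }x\in V\bigr\}
\end{equation}
is defined by $N$ local conditions, and in general has no useful symmetry. Every such property reduces to a single-orbit property.

\begin{thm}\label{thm:sim}
For all $n\ge2$, $D$ and $|\Sigma|$ there is $C$ with the following property. Let $|\K|\ge3$ and let $\cQ$ be as in \eqref{eq:system}. Then there are a constraint of complexity at most $C$, with solution set $\cP$ on $V$, and a map $z\mapsto\widehat z$, such that:
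\begin{enumerate}
\item each value $\widehat z(x)$ is determined by at most $C$ queries to $z$;
\item if $z\in\cQ$ then $\widehat z\in\cP$;
\item $\dist(\widehat z,\cP)\ge\min\{1/C,\ \dist(z,\cQ)\}$ for every $z$.
\end{enumerate}
\end{thm}

\begin{remark}
We do not know whether Theorem~\ref{thm:main} holds with $R=2$, with constraints in two variables, or for $n=1$ over all fields. Our coefficients depend on $\K$, even when $\K$ is a prime field. We leave open whether one pattern with integer coefficients can be hard over all prime fields.
\end{remark}

\subsection{Our Techniques}

\subsubsection{New Ingredients}

We describe the proof of Theorem~\ref{thm:pin} for $V=\F_p^2$ with $p$ large. Represent the first coordinate of a point by a small integer, and call its $3$-adic and $2$-adic valuations $(i,j)$ the \emph{level} of the point.

Color each point by its level modulo $3$. The colors of a few points on the line through $x$ in direction $d$ then reveal whether $x$ is more divisible than $d$. This lets us write affine-invariant rules that force any nearby solution to contain a chain of points passing through the levels
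\[
(0,k),\ (1,k-1),\ \dots,\ (k,0),\qquad\text{where }3^k\text{ is comparable to }p.
\]
The idea of forcing a hierarchy by local rules comes from aperiodic tilings \cite{Rob71}.

Each level also stores two characters of the second coordinate. Along an antidiagonal $i+j=s$, the rules copy one of them and rescale the other by $\mu=3/2$. They also compare the two characters at both ends. The result is an equation
\[
(\lambda\mu^{-s}-1)\,\gamma_s=1
\]
for a frequency $\gamma_s\in\F_p$, where $\lambda$ is one of the coefficients of the constraint. We take $\lambda=\mu^k$. The equation is solvable for all $s<k$ and unsolvable for $s=k$. The last rule is waived at marked points, so every nearby solution must mark a point at the end of its chain. In the reference solution, only points of the hyperplane need the waiver. Thus the obstruction is confined to a set of density $1/p$, but no small modification can remove it.

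For $\K=\F_{p^r}$ we use polynomials over $\F_p$ in place of integers. If $p$ is also large, two further points arise. The sets from which the chain starts are no longer dense; we pin them using the prime field case. Also, a rule can no longer list the $p$ choices for the next digit. We force the right digit to exist by using the fact that a cycle of odd length has no proper $2$-coloring.

\subsubsection{Simulation}

Once a hyperplane and a line are pinned, a rule in three variables can express the map that fixes the hyperplane and scales along the line. Every affine bijection is a product of a bounded number of such maps, and Theorem~\ref{thm:sim} follows.

\subsubsection{The lower bound}

It remains to find a hard property of the form \eqref{eq:system}. Linear lower bounds for systems of bounded degree were proved by Ben-Sasson, Harsha and Raskhodnikova \cite{BHR05} using random graphs. Our graph must come from affine maps, so we give a construction that needs only spectral expansion. We use expanders of Margulis type \cite{Mar73}, obtained from Shalom's theorem on relative property (T) \cite{Sha99}.

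The property says that two words of an expander code \cite{SS96} have inner product zero. The inner product is certified by a solution to a system of Tseitin parity equations \cite{Tse68}. A random certificate reveals very little, and the inner product itself is hard to compute, as in the lower bounds of \cite{BBM12}.

\section{Preliminaries}

Let $\T=\R/\Z$, and let $\|a\|$ be the distance from $a\in\T$ to $0$. A \emph{character} of $\K$ is a homomorphism $(\K,+)\to\T$. Every nontrivial character takes a value of norm at least $1/3$.

\subsection{Layers and rules}

Our alphabets are products, and we call the components of a function its \emph{layers}. A Boolean layer is identified with a subset of $V$. A \emph{rule} is a condition on the values of the layers at finitely many points $x+\alpha d+\beta w$, imposed for all $x,d,w\in V$. Any affine combinations of three arbitrary points can be written in this form. A bounded number of rules, each involving a bounded number of points, together form one constraint of bounded size.

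If two functions are at distance at most $\eps$, then so are their corresponding layers. Taking products therefore shows that an intersection of $m$ sets that are $C$-pinned is $C'$-pinned, where $C'$ depends only on $C$ and $m$. The image of a $C$-pinned set under an affine bijection is $C$-pinned. We also need a weaker notion.

\begin{define}[Forcing]
Let $S^-\subseteq S\subseteq V$. The pair $(S^-,S)$ is \emph{$C$-forced} if there are a constraint of complexity at most $C$, a choice of marked symbols, and a solution $h$ with marked set $S$, such that the marked set of every solution $g$ with $\dist(g,h)\le1/C$ contains $S^-$.
\end{define}

\subsection{Two elementary lemmas}

The first lemma uses the standard doubling argument for approximate homomorphisms. It prevents rounding errors from accumulating along a long chain.

\begin{lem}\label{lem:double}
Let $G$ be a finite abelian group and $0<\theta<1/12$. Suppose $F_0,\dots,F_m:G\to\T$ satisfy
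\[
\|F_j(2w)-2F_j(w)\|\le\theta\quad(0\le j\le m),\qquad \|F_{j}(w)-F_{j-1}(w)\|\le\theta\quad(1\le j\le m)
\]
for all $w\in G$. Then $\|F_m(w)-F_0(w)\|\le2\theta$ for all $w\in G$.
\end{lem}

\begin{proof}
We use induction on $m$. Let $E=F_m-F_0$, and choose $w$ to maximize $\|E(w)\|$. By induction, $\|E(w)\|\le3\theta<1/4$. Hence
$2\|E(w)\|=\|2E(w)\|\le\|E(2w)\|+2\theta\le\|E(w)\|+2\theta$.
\end{proof}

\begin{lem}\label{lem:psi}
If $|\K|\ge10^6$, there is $\psi:\K\to\{0,1\}$ such that $\Pr_y[\psi(y+a)\ne\psi(y)]\ge1/10$ for every $a\ne0$.
\end{lem}

\begin{proof}
For each $a\neq 0$ there are at least $|\K|/3$ disjoint pairs $\{y,y+a\}$. By Hoeffding's inequality, a random $\psi$ separates at least a $3/10$ fraction of them, except with probability at most $e^{-|\K|/40}$. Take a union bound over $a$.
\end{proof}

\subsection{Affine expanders}

Let $\mathrm{EL}_2(\Z[T])$ be the group generated by the elementary $2\times2$ matrices over $\Z[T]$. Let $\Omega\subseteq\mathrm{EL}_2(\Z[T])\ltimes\Z[T]^2$ consist of the eight elementary matrices with off-diagonal entry $\pm1$ or $\pm T$, and the four translations $\pm e_1,\pm e_2$.

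\begin{thm}[{\cite[Theorem 3.4]{Sha99}; see also \cite[Section 2]{Kas07}}]\label{thm:T}
There is $\kappa>0$ with the following property. If a unitary representation of $\mathrm{EL}_2(\Z[T])\ltimes\Z[T]^2$ has no nonzero $\Z[T]^2$-invariant vector, then for every vector $f$ some $\omega\in\Omega$ satisfies $\|\omega f-f\|\ge\kappa\|f\|$.
\end{thm}

The following consequence is standard.

\begin{lem}\label{lem:exp}
For all $n\ge2$, $\eta>0$ and $D_0$ there is $D\ge D_0$ with the following property. For every finite field $\K$ there are affine bijections $\Phi_1,\dots,\Phi_D$ of $V=\K^n$ such that, for all $S,S'\subseteq V$,
\begin{equation}\label{eq:mix}
e(S,S'):=\bigl|\{(x,s)\in S\times[D]:\Phi_sx\in S'\}\bigr|\le \frac{D|S||S'|}{N}+\eta D\sqrt{|S||S'|}.
\end{equation}
\end{lem}

\begin{proof}
The field $\K$ is a quotient of $\Z[T]$. So for $2\le i\le n$ the group in Theorem~\ref{thm:T} acts on $V$ through coordinates $1$ and $i$. Let $P_i$ be the operator on $\ell^2(V)$ that averages over these two coordinates. It is the orthogonal projection onto the vectors invariant under the translations of this action, and it commutes with the action. Hence some element of $\Omega$ moves a given $f$ by at least $\kappa\|f-P_if\|$.

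If $f$ has mean zero, then $P_2\cdots P_nf=0$, and so $\|f\|\le\sum_i\|f-P_if\|$. Thus one of the resulting $12(n-1)$ affine maps moves $f$ by at least $\kappa\|f\|/n$. These maps form a symmetric multiset. Add $12(n-1)$ copies of the identity. The corresponding averaging operator is positive semidefinite, and has norm at most $1-\kappa^2/(48n^3)$ on functions of mean zero. A power depending only on $n,\eta,D_0$ has norm at most $\eta$ on these functions, and is an average over $D\ge D_0$ affine bijections. Applying it to indicator functions gives \eqref{eq:mix}.
\end{proof}

\section{New Tools}

In this section we prove Theorem~\ref{thm:pin}.

\subsection{Lifting to a Euclidean ring}

We write $\K=A/(\varphi)$ and choose two primes $\pi,\rho$ of $A$, in one of two ways.
\begin{description}
\item[Case I.] $\K=\F_p$, $A=\Z$, $\varphi=p$, $\pi=3$, $\rho=2$, and $|\cdot|$ is the usual absolute value.
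\item[Case II.] $\K=\F_{p^r}$, $A=\F_p[T]$, $\varphi$ is irreducible of degree $r$, $\pi=T$, $\rho=T+1$, and $|a|=2^{\deg a}$, with $|0|=0$.
\end{description}
In both cases $|\cdot|$ is multiplicative and satisfies the triangle inequality, and $2=|\rho|\le|\pi|\le3$. Each of $\pi,\rho$ is congruent to $\pm1$ modulo the other. The letter $\varpi$ always denotes either of the two primes. For $a\in A$, let $v_\varpi(a)$ be the $\varpi$-adic valuation, with $v_\varpi(0)=\infty$. For $a\ne0$, let
\[
\ac_\varpi(a)=a\varpi^{-v_\varpi(a)}\bmod\varpi
\]
be its first nonzero digit. The \emph{level} of $a\neq0$ is $(v_\pi(a),v_\rho(a))$.

Until Section~\ref{sec:pinproof} we assume $|\varphi|\ge10^6$. Let $k$ be the largest even integer such that
\[
X:=|\pi^{k+1}\rho|\le|\varphi|/10^4 .
\]
Then $k\ge2$ and $X\ge|\varphi|/10^5$. In $\K$, put
\[
\mu=\pi/\rho,\qquad\lambda=\mu^k.
\]
For $1\le m\le k$ we have $0<|\pi^m-\rho^m|<|\varphi|$, and so $\mu^m\ne1$. Also $\pi\ne0,1$ in $\K$.

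For $x\in V$, let $[x]\in A$ be the representative of the first coordinate $x_1$ that has least norm. If $a$ represents $x_1$ and $|a|<|\varphi|/2$, then $[x]=a$. Define
\[
\Bx(Y;b,m)=\{x\in V:\ |[x]|\le Y,\ [x]\equiv b \bmod m\}.
\]
We use five \emph{base sets}:
\begin{gather*}
J=\Bx(20X;0,1),\qquad O=\Bx(20X;0,\pi\rho),\qquad J_0=\Bx(0.9X;0,1),\\
E_\pi=\Bx(20X;1,\pi),\qquad E_\rho=\Bx(20X;1,\rho).
\end{gather*}
The \emph{core} $S^-$ of a base set $S$ is obtained by replacing $20X$ with $10X$, or $0.9X$ with $X/2$.

\begin{lem}\label{lem:base}
In Case I, the pair $(S^-,S)$ is $C$-forced for each base set $S$, with $C$ absolute. In Case II, each base set is an $\F_p$-affine subspace of $V$ of codimension at most $20$.
\end{lem}

\begin{proof}
In Case II the map $x\mapsto[x]$ is $\F_p$-linear. Since $X\ge2^r/10^5$, each base set is defined by at most $17$ conditions on the top coefficients and at most two congruence conditions.

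In Case I we use self-correction, as in \cite{BLR93}. Write $S^-=\Bx(Y;b,m)$, so that $m\le6$ and $S\supseteq\Bx(Y+0.4X;b,m)$. The reference solution has three Boolean layers: the marked set $S$, and
\[
U=\Bx(Y+0.2X;b,m),\qquad W=\Bx(0.1X;0,m).
\]
The rule is that $x$ is marked whenever $x+d\in U$ and $x+w,\ x+d+w\in W$. The reference solution satisfies it, because then $[x]=[x+d]+[x+w]-[x+d+w]$.

Let $g$ be a solution within distance $10^{-8}$ of the reference solution, and let $x\in S^-$. Choose $x+w$ and $x+d+w$ independently and uniformly from $W$. Then $x+d\in U$. Each of these three points takes any given value with probability at most $1/|W|$, and $|W|\ge10^{-7}N$. So with positive probability $g$ agrees with the reference solution at all three. Hence $g$ marks $x$.
\end{proof}

\subsection{Comparing valuations locally}

For each $\varpi$ we introduce layers $c_\varpi$, $u_\varpi$ and, in Case II with $p$ odd, $o_\varpi$. To define their reference values at $x$, put $a=[x]$, or $a=1$ if $[x]=0$. Then:
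\begin{itemize}
\item $c_\varpi(x)=v_\varpi(a)\bmod3$;
\item $u_\varpi(x)=1$ if $\ac_\varpi(a)=\pm1$, and $u_\varpi(x)=0$ otherwise;
\item $o_\varpi(x)$ is the parity of the representative of $\ac_\varpi(a)$ in $\{1,\dots,p-1\}$.
\end{itemize}
For any function with these layers, let $\Deep(x,d)$ be the statement that, for both $\varpi$,
\begin{equation}\label{eq:deep}
u_\varpi(x+d)=1,\qquad c_\varpi(x+d)=c_\varpi(x+d+\varpi d),\qquad c_\varpi(x+d)+1\in\{c_\varpi(x),\,c_\varpi(x+\varpi d)\}.
\end{equation}

\begin{lem}\label{lem:deep}
Let $a,\delta\in A$ represent $x_1,d_1$, with $|a|+4|\delta|<|\varphi|/2$. For the reference layers, $\Deep(x,d)$ holds if and only if $\delta\ne0$ and, for both $\varpi$,
\[
v_\varpi(a)>v_\varpi(\delta)\qquad\text{and}\qquad\ac_\varpi(\delta)=\pm1 .
\]
\end{lem}

\begin{proof}
The four points in \eqref{eq:deep} lift to $a$, $a+\varpi\delta$, $a+\delta$ and $a+\delta+\varpi\delta$. If $\delta=0$, they have the same color and the last condition fails. Otherwise fix $\varpi$, write $v=v_\varpi$, and put $m=v(\delta)$.

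If $v(a)<m$, all four elements have valuation $v(a)$, and again the last condition fails.

If $v(a)=m$, the first two elements have valuation $m$. The last two conditions then require both of the other elements to have color $m-1\bmod 3$. But those elements have valuation at least $m$, and their difference has valuation $m+1$. So one of them has valuation $m$ or $m+1$, and \eqref{eq:deep} fails.

If $v(a)>m$, the last two elements have valuation $m$, and $\ac_\varpi(a+\delta)=\ac_\varpi(\delta)$. At least one of the first two has valuation exactly $m+1$. So \eqref{eq:deep} holds precisely when $\ac_\varpi(\delta)=\pm1$.
\end{proof}

\subsection{Pinning a hyperplane}

\begin{prop}\label{prop:pin}
Suppose we are in Case I or II, with $|\varphi|\ge10^6$ and $n\ge2$. Suppose that $(S^-,S)$ is $C$-forced for each of the five base sets $S$. Then $\{x\in V:x_1=0\}$ is $C'$-pinned, where $C'$ depends only on $C$.
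\end{prop}

We describe the constraint, check that the reference function is a solution, and then analyze nearby solutions.

\paragraph{The layers.}
Include the layers and rules that force the five base sets. For any function, we use the names $J,O,J_0,E_\pi,E_\rho$ for the marked sets of these layers. Include also $c_\varpi,u_\varpi,o_\varpi$ and the following layers, which we specify by their reference values.
\begin{itemize}
\item A Boolean layer $M=\{x:x_1=0\}$. This is the marked set of the whole construction.
\item Layers $b(x)=\psi(x_1)$ and $b'(x)=\psi(x_1/\pi)$, with $\psi$ from Lemma~\ref{lem:psi}.
\item Layers $H_0,H_1,H_2$ with values in $\frac1{1000}\Z/\Z$. Fix a nontrivial character $\chi$ of $\K$, and put
\[
\gamma_s=(\mu^{k-s}-1)^{-1}\quad(0\le s<k),\qquad\gamma_s=0\quad(s\ge k).
\]
Let $(i,j)$ be the level of $[x]$, or $(0,0)$ if $[x]=0$. Then $H_0(x)$, $H_1(x)$ and $H_2(x)$ are obtained by rounding
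\[
\chi(x_2),\qquad\chi(\gamma_{i+j}\,\mu^{-i}x_2),\qquad\chi(\gamma_{i+j}\,x_2),
\]
respectively, to a nearest multiple of $1/1000$.
\end{itemize}

\paragraph{The rules.}
Put $\theta=1/100$. For $\xi,\xi'\in\T$, write $\xi\approx\xi'$ if $\|\xi-\xi'\|\le\theta$. We use the abbreviations
\begin{align*}
\Deep^+(x,d)&:\quad \Deep(x,d)\ \text{ and }\ x,\,x+d\in J,\\
\Pair(x,d,w)&:\quad \Deep^+(x,d)\ \text{ and }\ \Deep^+(x+w,d),\\
\Delta_\ell(x,d,w)&=H_\ell(x+d+w)-H_\ell(x+d)\qquad(\ell=1,2).
\end{align*}
The first five rules force a chain through the levels. Rules (R4) and (R5) are imposed for both $\varpi$.
\begin{enumerate}
\item[(R1)] If $x\in O$ and $x+d\in E_\pi\cap E_\rho$, then $\Deep(x,d)$.
\item[(R2)] If $\Deep^+(x,d)$, then $\Deep(x+\pi\rho d,d)$ and $\Deep(x-\pi\rho d,d)$.
\item[(R3)] If $\Deep^+(x,\rho d)$ and $x+d\in J$, then $\Deep(x,d)$.
\item[(R4)] If $\Deep^+(x,d)$, then:
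\begin{enumerate}
\item[(a)] in Case I, and in Case II with $p=2$: $\Deep(x+\sigma\pi\rho d,\varpi d)$ for some $\sigma\in\{0,1,2\}$;
\item[(b)] in Case II with $p$ odd: $\Deep(x,\varpi d)$, or $\Deep(x+\pi\rho d,\varpi d)$, or $o_\varpi(x)\ne o_\varpi(x+\pi\rho d)$.
\end{enumerate}
\item[(R5)] If $\Pair(x,d,w)$ and $\Deep(x,\varpi d)$, then $\Deep(x+\varpi w,\varpi d)$.
\end{enumerate}
The next five rules transport characters along the chain. Rules (R6) and (R7) are imposed for $\ell=1,2$.
\begin{enumerate}
\item[(R6)] If $\Pair(x,d,w)$ and $\Pair(x,d,2w)$, then $\Delta_\ell(x,d,2w)\approx2\Delta_\ell(x,d,w)$.
\item[(R7)] If $\Pair(x,d,w)$ and $\Pair(x+\pi\rho d,d,w)$, then $\Delta_\ell(x+\pi\rho d,d,w)\approx\Delta_\ell(x,d,w)$.
\item[(R8)] If $\Pair(x,d,w)$, $\Pair(x,\mu d,w)$ and $\Pair(x,\mu d,\mu w)$, then
\[
\Delta_1(x,\mu d,\mu w)\approx\Delta_1(x,d,w)\qquad\text{and}\qquad\Delta_2(x,\mu d,w)\approx\Delta_2(x,d,w).
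\]
\item[(R9)] If $\Pair(x,d,w)$ and $x+d\in E_\pi$, then $\Delta_1(x,d,w)\approx\Delta_2(x,d,w)$.
\item[(R10)] If $\Pair(x,d,w)$, $\Pair(x,d,\lambda w)$, $x+d\in E_\rho$, $x\in J_0$ and $x\notin M$, then
\[
\Delta_1(x,d,\lambda w)-\Delta_2(x,d,w)\approx H_0(x+w)-H_0(x).
\]
\end{enumerate}
The last two rules make $H_0$ self-correcting and restrict where marks may appear.
\begin{enumerate}
\item[(R11)] $H_0(x)\approx H_0(x+d)+H_0(x+w)-H_0(x+d+w)$.
\item[(R12)] If $x\in M$, then $b'(x+\pi d)=b(x+d)$.
\end{enumerate}
Together these form a constraint whose complexity is bounded in terms of $C$.

\begin{claim}\label{clm:complete}
The reference function is a solution.
\end{claim}

\begin{proof}
Write $a=[x]$ and $\delta=[d]$. If $x,x+d\in J$, then $|a|\le20X$ and $\delta=[x+d]-[x]$ has norm at most $40X$. The same applies to $[w]$ if $x,x+w\in J$. Under the premises of (R1)--(R5), every pair to which $\Deep$ is applied therefore has first coordinates represented by the evident $A$-linear combinations $a',\delta'$, with $|a'|+4|\delta'|\le1000X<|\varphi|/2$. So Lemma~\ref{lem:deep} applies to all these pairs. Note also that multiplication by $\pi$ or $\rho$ changes $\ac_\varpi$ by at most a sign.

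In (R1), $a\equiv0$ and $\delta\equiv1$ modulo both primes, which gives the conclusion. Rules (R2) and (R3) follow directly from Lemma~\ref{lem:deep}.

Consider (R4), and let $\varpi'$ be the other prime. For every integer $\sigma$, the pair $(a+\sigma\pi\rho\delta,\varpi\delta)$ satisfies the conditions of Lemma~\ref{lem:deep} at $\varpi'$, and $\ac_\varpi(\varpi\delta)=\pm1$. Thus $\Deep(x+\sigma\pi\rho d,\varpi d)$ holds exactly when
\[
\frac{a}{\varpi\delta}+\sigma\varpi'\equiv0\pmod\varpi,
\]
where $a/(\varpi\delta)$ is integral at $\varpi$. In part (a) the residue field has at most three elements, so some $\sigma\in\{0,1,2\}$ works. In part (b), suppose that neither $\sigma=0$ nor $\sigma=1$ works. Then $a$, $a+\pi\rho\delta$ and $\pi\rho\delta$ have the same $\varpi$-adic valuation. So $\ac_\varpi(a)$ and $\ac_\varpi(a+\pi\rho\delta)$ are nonzero residues that differ by $\pm1$. Their representatives in $\{1,\dots,p-1\}$ are consecutive, and have different parities.

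In (R5), the premise $\Pair(x,d,w)$ shows that $[w]$ has larger valuation than $\delta$ at both primes. So both $\varpi[w]$ and $a$ have larger valuation than $\varpi\delta$ at both primes, and hence so does their sum.

For (R6)--(R10), suppose $\Pair(x,d,w)$ holds and $\delta$ has level $(i,j)$. Then $[x+d]$ and $[x+d+w]$ both have level $(i,j)$. So, before rounding,
\begin{equation}\label{eq:delta}
\Delta_1(x,d,w)=\chi(\gamma_{i+j}\,\mu^{-i}w_2),\qquad\Delta_2(x,d,w)=\chi(\gamma_{i+j}\,w_2).
\end{equation}
Each of the relations in (R6)--(R11) involves at most six rounded values, counted with multiplicity. The total rounding error is below $\theta$, so it suffices to check the relations before rounding.

Rules (R6) and (R7) follow from \eqref{eq:delta}. In (R8), the element $\rho[\mu d]-\pi\delta$ is divisible by $\varphi$ and has norm at most $200X$, so it is zero. Hence $[\mu d]$ has level $(i+1,j-1)$, and \eqref{eq:delta} gives the conclusion. In (R9) we have $i=0$.

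In (R10) we have $j=0$. If $i\ge k$, then $\pi^{k+1}\rho$ divides $a$. Since $|a|\le0.9X$, this forces $a=0$, contrary to $x\notin M$. So $i<k$, and the left side of the relation is $\chi(\gamma_i(\mu^{k-i}-1)w_2)=\chi(w_2)$, as required.

Rules (R11) and (R12) are immediate.
\end{proof}

Now let $g$ be a solution within distance $\min\{1/C,1/100\}$ of the reference solution. From here on, all layers and predicates refer to $g$. Each of its sets $J,O,J_0,E_\pi,E_\rho$ contains the corresponding core. We must show that $M=\{x:x_1=0\}$.

\begin{claim}\label{clm:dense}
Every $x\in V$ satisfies $\|H_0(x)-\chi(x_2)\|\le2\theta$. Every $x\in M$ satisfies $x_1=0$.
\end{claim}

\begin{proof}
For any $x$, there are $d,w$ such that $g$ agrees with the reference solution at $x+d$, $x+w$ and $x+d+w$. The first statement follows from (R11).

If $x\in M$, then (R12) gives $\psi(x_1/\pi+d_1)=\psi(x_1+d_1)$ for all but a $2/100$ fraction of $d\in V$. By Lemma~\ref{lem:psi}, $x_1/\pi=x_1$. Since $\pi\ne1$, we get $x_1=0$.
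\end{proof}

It remains to show that $M$ meets every line parallel to $e_1$. Fix such a line, and let $x^0$ be its point with first coordinate $0$. Put $G=\K e_2$. For $a,\delta\in A$, write $\langle a,\delta\rangle$ for the pair $(x,d)=(x^0+ae_1,\ \delta e_1)$. Call this pair \emph{good} if
\[
|a|\le7X,\qquad|\delta|\le X,\qquad\Deep(x+w,d)\ \text{ for all }w\in G.
\]
For a good pair, $x+w$ and $x+w+d$ lie in the core of $J$ for all $w\in G$. So $\Pair(x,d,w)$ holds for all $w\in G$. A \emph{shift} replaces $\langle a,\delta\rangle$ by $\langle a\pm\pi\rho\delta,\delta\rangle$.

\begin{claim}\label{clm:chain}
There is a finite sequence of good pairs $\langle a,\delta\rangle$ such that:
\begin{enumerate}
\item each pair has $\pi\rho\mid a$ and $\delta=\delta_i:=\pi^i\rho^{k-i}$ for some $0\le i\le k$;
\item each pair is obtained from the previous one by a shift, or by replacing $\delta_i$ with $\delta_{i+1}$;
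\item the first pair has $\delta=\rho^k$, and the last has $\delta=\pi^k$ and $|a|\le X/2$.
\end{enumerate}
\end{claim}

\begin{proof}
By (R1), the pair $\langle0,1\rangle$ is good. By (R2), a shift of a good pair is good, provided its first entry has norm at most $7X$. By (R3), if $\langle a,\rho\delta\rangle$ is good, then so is $\langle a,\delta\rangle$.

We next describe a \emph{$\varpi$-step}. Let $\Lambda=\{0,1,2\}$ in Case I and $\Lambda=\F_p$ in Case II. Suppose $(x,d)=\langle a,\delta\rangle$ is good, $|\delta|\le|\pi|^k$, and $|a+\sigma\pi\rho\delta|\le7X$ for all $\sigma\in\Lambda$. All the pairs $\langle a+\sigma\pi\rho\delta,\delta\rangle$ are reached by shifts, and so are good. We claim that
\[
\Deep(x+\sigma\pi\rho d,\ \varpi d)\quad\text{for some }\sigma\in\Lambda.
\]
Under (R4)(a) this is immediate. Under (R4)(b), if it failed, then $o_\varpi$ would alternate along the cycle $x+\sigma\pi\rho d$, $\sigma\in\F_p$. This is impossible because $p$ is odd.

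Take such a $\sigma$ and put $a'=a+\sigma\pi\rho\delta$. Apply (R5) to the good pair $\langle a',\delta\rangle$ and every $w\in G$. Since $\varpi G=G$, it shows that $\langle a',\varpi\delta\rangle$ is good. This completes the step.

Starting from $\langle0,1\rangle$, perform $k$ successive $\rho$-steps. This gives a good pair with $\delta=\rho^k=\delta_0$, which is the first pair of our sequence. From a good pair $\langle a,\delta_i\rangle$ with $i<k$, a $\pi$-step leads by shifts to a good pair $\langle a',\delta_i\rangle$ for which $\langle a',\pi\delta_i\rangle$ is good. Since $\pi\delta_i=\rho\delta_{i+1}$, the pair $\langle a',\delta_{i+1}\rangle$ is good too. Continue until $i=k$.

We check the norm condition needed for these steps. In Case II, every increment $\sigma\pi\rho\delta$ has norm at most $X$, so all first entries have norm at most $X$. In Case I, all first entries have norm at most
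\[
12\sum_{i<k}2^i+12\sum_{i<k}3^i2^{k-i}\le36\cdot3^k=6X .
\]

Finally, when $\delta=\pi^k$ a shift changes $a$ by an element of norm $X$. In Case I, shift towards $0$ until $|a|\le X/2$. In Case II we have $\deg a\le k+2$, and repeated shifts cancel the coefficient of $T^{k+2}$, which also gives $|a|\le X/2$. All increments were multiples of $\pi\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pin}]
To each pair $(x,d)=\langle a,\delta_i\rangle$ in Claim~\ref{clm:chain}, associate two functions on $G$:
\[
F(w)=\Delta_1(x,d,\mu^iw),\qquad F'(w)=\Delta_2(x,d,w).
\]
By (R6), all these functions satisfy the doubling condition of Lemma~\ref{lem:double}. By (R7) and (R8), the functions $F$ of consecutive pairs differ by at most $\theta$ at every point, and so do the functions $F'$.

At the first pair, $a+\rho^k\equiv1\pmod\pi$ because $k$ is even. So $x+d\in E_\pi$, and (R9) gives $F(w)\approx F'(w)$ for all $w\in G$. List the functions $F$ from the last pair to the first, followed by the functions $F'$ from the first pair to the last. Lemma~\ref{lem:double} applies to this list. It shows that the last pair $(x,d)$ satisfies
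\[
\|\Delta_1(x,d,\lambda w)-\Delta_2(x,d,w)\|\le2\theta\qquad\text{for all }w\in G.
\]
At this pair we also have $x\in J_0$, and $x+d\in E_\rho$ because $a+\pi^k\equiv1\pmod\rho$.

Suppose $x\notin M$. Then (R10) gives $\|H_0(x+w)-H_0(x)\|\le3\theta$ for all $w\in G$. By Claim~\ref{clm:dense}, $\|\chi(w_2)\|\le7\theta<1/3$ for all $w_2\in\K$. This is impossible, since $\chi$ is nontrivial.

So $M$ meets every line parallel to $e_1$. By Claim~\ref{clm:dense} it is contained in $\{x:x_1=0\}$, and therefore equals this hyperplane.
\end{proof}

\subsection{Pinning over every field}\label{sec:pinproof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
First regard $V$ as a vector space over $\F_p$. Its dimension is at least $2$, and a constraint over $\F_p$ is also a constraint over $\K$. We show that every $\F_p$-affine hyperplane $\{x:L(x)=a\}$ is pinned with an absolute constant.

If $p\ge10^6$, this follows from Lemma~\ref{lem:base} and Proposition~\ref{prop:pin} in Case I, after an affine change of coordinates. If $p<10^6$, take the alphabet $\F_p$ with marked symbol $a$, the reference solution $L$, and the rule
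\[
f(x)=f(x+d)+f(x+w)-f(x+d+w).
\]
A solution within distance $1/4$ of $L$ equals $L$. Indeed, for each $x$ we can choose $d,w$ so that it agrees with $L$ at the three points on the right.

It follows that every $\F_p$-affine subspace of codimension at most $20$ is pinned with an absolute constant. If $r<20$, this includes all $\K$-hyperplanes. If $r\ge20$, then $2^r\ge10^6$ and we use Case II. By Lemma~\ref{lem:base} the five base sets are pinned, and in particular forced, with an absolute constant. Proposition~\ref{prop:pin} and a change of coordinates finish the proof.
\end{proof}

\section{Simulating systems of bounded degree}

Let $\Pi\subseteq V$ be an affine hyperplane, let $L$ be an affine line meeting $\Pi$ in exactly one point $o$, and let $\nu\in\K^\times$. Every point of $V$ is uniquely of the form $h+(u-o)$ with $h\in\Pi$ and $u\in L$. The \emph{homology} with data $(\Pi,L,\nu)$ is the map
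\[
h+(u-o)\ \longmapsto\ h+\nu(u-o).
\]

\begin{lem}\label{lem:hom}
If $|\K|\ge3$, every affine bijection of $\K^n$ is a product of $O(n^2)$ homologies.
\end{lem}

\begin{proof}
By Gaussian elimination, it is a product of $O(n^2)$ maps that replace one coordinate $x_i$ by $\nu x_i+a(x)$. Here $\nu\ne0$, and $a$ is an affine function of the other coordinates. If $\nu\ne1$, such a map is a homology with $\Pi=\{x:(1-\nu)x_i=a(x)\}$ and $L$ parallel to $e_i$. If $\nu=1$, choose $\nu'\ne0,1$ and compose $x_i\mapsto\nu'x_i$ with $x_i\mapsto x_i/\nu'+a(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
By Lemma~\ref{lem:hom}, write $\Phi_s=\Psi_{s,1}\circ\cdots\circ\Psi_{s,m}$ for each $s\in[D]$, where $m=O(n^2)$ and each $\Psi_{s,i}$ is a homology. We pad with identity maps if necessary. By Theorem~\ref{thm:pin}, the hyperplane and the line of each of these homologies are pinned, with a constant depending only on $n$.

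The function $\widehat z$ has the following layers: the reference solutions that pin all these hyperplanes and lines, the layer $z$, and the layers
\[
z_{s,i}=z\circ\Psi_{s,1}\circ\cdots\circ\Psi_{s,i}\qquad(s\in[D],\ i\in[m]).
\]
Put $z_{s,0}=z$. Part 1 of the theorem is clear.

The constraint consists of the pinning rules and two further kinds of rule. First, suppose $\Psi_{s,i}$ has data $(\Pi,L,\nu)$. For all $h,u,o\in V$ such that $h$ is marked for $\Pi$, $u$ is marked for $L$, and $o$ is marked for both, we require
\[
z_{s,i}(h+u-o)=z_{s,i-1}(h+\nu(u-o)).
\]
Second, we require $(z_{1,m}(x),\dots,z_{D,m}(x))\in\mathcal S$ for all $x$. The complexity is bounded in terms of $n$, $D$ and $|\Sigma|$. Part 2 holds by construction.

Let $g$ be a solution with $\dist(g,\widehat z)\le1/C$, where $C$ is sufficiently large. Then $g$ marks exactly the intended hyperplanes and lines. Let $z'$ and $z'_{s,i}$ be its other layers. The rules of the first kind give $z'_{s,i}=z'_{s,i-1}\circ\Psi_{s,i}$, so $z'_{s,m}=z'\circ\Phi_s$. The rule of the second kind then gives $z'\in\cQ$. Hence $\dist(g,\widehat z)\ge\dist(z',z)\ge\dist(z,\cQ)$, which proves part 3.
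\end{proof}

\section{The lower bound for testing}

We first construct a hard property of the form \eqref{eq:system}.

\begin{prop}\label{prop:hard}
There is an absolute constant $\eps_0>0$ with the following property. For every $n\ge2$ and every $\K$ with $|\K|\ge3$, there is a property $\cQ$ as in \eqref{eq:system} for which every $\eps_0$-tester makes more than $N/40$ queries. Its alphabet size and its number of affine maps depend only on $n$.
\end{prop}

\begin{proof}
By the Gilbert--Varshamov bound there are $\delta_0\in(0,1/2)$ and $D_0\ge4$ such that, for every $D\ge D_0$, some linear code $\cC_0\subseteq\F_2^D$ has dimension at least $7D/8$ and distance at least $\delta_0D$. Take $\Phi_1,\dots,\Phi_D$ from Lemma~\ref{lem:exp} with $\eta=\delta_0/2$.

Let $\Gamma$ be the multigraph on $V$ with an edge $(x,s)$ joining $x$ to $\Phi_sx$ for each $(x,s)\in V\times[D]$. By \eqref{eq:mix},
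\begin{equation}\label{eq:cut}
e(S,V\setminus S)=D|S|-e(S,S)\ge D|S|/4\qquad\text{whenever }|S|\le N/2 .
\end{equation}
In particular, $\Gamma$ is connected. We regard a vector $u\in\F_2^{V\times[D]}$ both as a labeling of the edges and as a function $V\to\F_2^D$.

\paragraph{The code.}
Let $\cC$ consist of all $u$ such that $(u(x,s))_{s}\in\cC_0$ and $(u(\Phi_s^{-1}x,s))_s\in\cC_0$ for every $x$. Counting equations gives $\dim\cC\ge3DN/4$.

We recall the usual distance argument \cite{SS96}. For nonzero $u\in\cC$, let $S$ and $S'$ be the sets of initial and final vertices of the edges in its support. Then
\[
\delta_0D\sqrt{|S||S'|}\le|\mathrm{supp}\,u|\le e(S,S').
\]
By \eqref{eq:mix}, $\sqrt{|S||S'|}\ge\delta_0N/2$. So $|\mathrm{supp}\,u|\ge\delta_0^2DN/2$, and $u$ is nonzero at $\delta_0^2N/2$ or more points of $V$.

\paragraph{The property.}
For $u,v,y\in\F_2^{V\times[D]}$, define
\[
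m_{u,v}(x)=\sum_su(x,s)v(x,s),\qquad\partial y(x)=\sum_s\bigl(y(x,s)+y(\Phi_s^{-1}x,s)\bigr).
\]
Let $\cQ$ consist of the functions $z=(u,v,y):V\to(\F_2^D)^3$ such that
\[
u\in\cC,\qquad v\in\cC,\qquad\partial y=m_{u,v}.
\]
It has the form \eqref{eq:system}, with the identity and the maps $\Phi_s^{-1}$. Since $\Gamma$ is connected, the equation $\partial y=m$ is solvable exactly when $\sum_xm(x)=0$. Note that $\sum_xm_{u,v}(x)$ is the inner product $u\cdot v$. Consider two distributions.
\begin{itemize}
\item $\mathcal D_0$: choose $(u,v)\in\cC^2$ uniformly subject to $u\cdot v=0$, and $y$ uniformly subject to $\partial y=m_{u,v}$.
\item $\mathcal D_1$: choose $(u,v)\in\cC^2$ uniformly subject to $u\cdot v=1$, an independent uniform vertex $x^*$, and $y$ uniformly subject to $\partial y=m_{u,v}+1_{x^*}$.
\end{itemize}
The first is supported on $\cQ$. To turn a sample from $\mathcal D_1$ into a member of $\cQ$, one must change $u$ or $v$ by a nonzero codeword. So every such sample is $\eps_0$-far from $\cQ$, where $\eps_0=\delta_0^2/4$.

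\paragraph{Indistinguishability.}
We claim that for every $U\subseteq V$ with $|U|\le N/40$, and every assignment $\sigma$ to $U$,
\begin{equation}\label{eq:dom}
\Pr_{\mathcal D_1}[z|_U=\sigma]\ge0.8\Pr_{\mathcal D_0}[z|_U=\sigma].
\end{equation}

Delete from $\Gamma$ the edges in $U\times[D]$. By \eqref{eq:cut}, any union of components with at most $N/2$ vertices has at most $4|U|\le N/10$ vertices. If every component had at most $N/2$ vertices, then some union of components would have size in $(N/10,N/5]$, a contradiction. So one component has more than $N/2$ vertices, and its complement $B$ satisfies $|B|\le N/10$.

Let $m:V\to\F_2$ have sum zero, and let $y$ be uniform subject to $\partial y=m$. A labeling of the deleted edges extends to a solution exactly when it satisfies one parity equation for each component. When it extends, the number of extensions depends neither on the labeling nor on $m$. The equation for the large component follows from the others. Hence the distribution of $y|_U$ depends only on $m|_B$.

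Let $\tau$ denote the restriction of $(u,v)$ to $U\cup B$. We have shown that the conditional distribution of $z|_U$ given $\tau$ is the same under $\mathcal D_0$ as it is under $\mathcal D_1$ conditioned on $x^*\notin B$. The event $x^*\notin B$ is independent of $(u,v)$ and has probability at least $0.9$. So \eqref{eq:dom} follows if every value of $\tau$ satisfies $\Pr_{\mathcal D_1}[\tau]\ge0.9\Pr_{\mathcal D_0}[\tau]$.

Let $\cC'\subseteq\cC$ consist of the words that vanish on $U\cup B$. Since $|U\cup B|\le N/8$, we have $\dim\cC'\ge5DN/8$. The inner product restricted to $\cC'$ therefore has rank at least
\[
2\dim\cC'-DN\ge DN/4\ge N.
\]
For uniform $(u,v)\in\cC^2$ conditioned on $\tau$, the words $u$ and $v$ are independent and uniform on cosets of $\cC'$. Averaging over $v$ first gives
\[
\bigl|\mathbb E[(-1)^{u\cdot v}\mid\tau]\bigr|\le\Pr[u\perp\cC'\mid\tau]\le2^{-N}.
\]
The same bound then holds without conditioning. By Bayes' rule, and since $N\ge9$,
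\[
\Pr_{\mathcal D_1}[\tau]\ge\Bigl(\frac{1-2^{-N}}{1+2^{-N}}\Bigr)^2\Pr_{\mathcal D_0}[\tau]\ge0.9\Pr_{\mathcal D_0}[\tau].
\]
This proves \eqref{eq:dom}.

Each leaf of a decision tree of depth at most $N/40$ corresponds to an event $z|_U=\sigma$ as in \eqref{eq:dom}. Sum over the accepting leaves and average over the random choices of the tester. An algorithm with at most $N/40$ queries that accepts $\mathcal D_0$ with probability at least $2/3$ then accepts $\mathcal D_1$ with probability at least $0.8\cdot2/3>1/3$. So it is not an $\eps_0$-tester.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:main} (Restated).} \emph{For every $n\ge2$ there are $t,R,\eps,c$ such that, over every finite field $\K$, some constraint of size at most $t$ with alphabet $[R]$ has a solution set on $\K^n$ for which every $\eps$-tester makes at least $c|\K|^n$ queries.}

\begin{proof}
Suppose $|\K|\ge3$. Apply Theorem~\ref{thm:sim} to the property $\cQ$ of Proposition~\ref{prop:hard}. We obtain a constraint of complexity at most $C=C(n)$, with solution set $\cP$. Identify its alphabet with a subset of $[R]$, where $R=\lceil C\rceil$, and let the constraint forbid the unused symbols. Choose $\eps<\min\{1/C,\eps_0\}$.

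If $z\in\cQ$ then $\widehat z\in\cP$. If $z$ is $\eps_0$-far from $\cQ$ then $\widehat z$ is $\eps$-far from $\cP$. So an $\eps$-tester for $\cP$ with $Q$ queries, run on $\widehat z$, is an $\eps_0$-tester for $\cQ$ with at most $CQ$ queries. Hence $Q>N/(40C)$.

For $\K=\F_2$, the property $f\equiv1$ needs at least one query, which suffices once $c\le2^{-n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For part 1, let $\beta>0$ be the least fraction of triples violated by an $\eps$-far function. Checking $\lceil2/\beta\rceil$ independent random triples is an $\eps$-tester. So $t\lceil2/\beta\rceil\ge cN$, and $\beta\le3t/(cN)$.

For part 2, extend $f:\K^n\to[R]$ to $\K^{n'}$ by ignoring the last $n'-n$ coordinates. Solutions extend to solutions. Conversely, a solution on $\K^{n'}$ restricts to a solution on each translate of $\K^n$, so the extension of an $\eps$-far function is $\eps$-far. A tester on $\K^{n'}$ therefore gives a tester on $\K^n$ with the same number of queries.

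For part 3, identify $\mathbb L$ with $\K^n$. Every map $x\mapsto ax+b$ with $a,b\in\mathbb L$ is $\K$-affine, so it preserves the set of solutions. The conditions in Definition~\ref{def:constraint} are a $t$-local characterization, and the lower bound is that of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
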